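\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{informal}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\sW}{\mathsf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{Spectral Estimators for Invariant Generalized Linear Models:\\
The Complete Phase Transition and the Optimal Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

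\begin{abstract}
We study spectral estimators in a high-dimensional generalized linear model whose
design is left rotationally invariant. This class contains Gaussian designs with
general covariance and bi-invariant designs, and the signal may be aligned with the
singular vectors. For every measurable preprocessing function that is bounded above,
we find the limits of the top two eigenvalues, and we find the limiting overlap on
both sides of the phase transition. For correlated Gaussian designs, this proves the
conjecture of Zhang, Ji, Venkataramanan and Mondelli that their sufficient condition
for a positive overlap is also necessary. For a generic signal, we then show that one
preprocessing function maximizes the overlap at every sampling ratio. It is optimal
among all eigenvector methods built from noncommutative polynomials in the design and
in functions of the observations. In this form, we prove a conjecture of Maillard,
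Krzakala, Lu and Zdeborov\'a for bi-invariant designs. We also show that the
conjecture is false under right invariance alone.
\end{abstract}

\section{Introduction}

Let $\F\in\{\mathbb R,\mathbb C\}$. In a generalized linear model, a design
$X\in\F^{n\times d}$ and an unknown vector $\beta\in\F^d$ produce observations
\begin{equation}
 y_i=q\big((X\beta)_i,\eps_i\big),\qquad 1\le i\le n,
\end{equation}
where $q$ is a link function and the $\eps_i$ are noise variables. Phase retrieval,
$q(z,\eps)=|z|+\eps$, is the standard example. Iterative algorithms for this problem
are usually started from the top eigenvector $v_1(D)$ of
\begin{equation}\label{eq:D}
 D=X^*TX,\qquad T=\diag\big(\cT(y_1),\dots,\cT(y_n)\big),
\end{equation}
for a real preprocessing function $\cT$. When $n/d\to\delta\in(0,\infty)$, one wants
to know the limit of the overlap $|\ip{v_1(D)}{\beta}|/\|\beta\|$, and how large any
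spectral method can make it.

For i.i.d.\ Gaussian designs, the limit and the best $\cT$ are known
\cite{LL,MM,LAL}. The picture for structured designs is incomplete. Zhang, Ji,
Venkataramanan and Mondelli \cite{ZJVM} treated Gaussian rows with a general
covariance. They computed the top two eigenvalues and the overlap under an explicit
condition $a^*>a^\circ$, and conjectured that otherwise there is no outlier and the
overlap vanishes. They also identified the best threshold, with a converse that
assumes a monotonicity property. Their later work \cite{ZJVM2} treats bi-invariant
designs, again under a criticality condition, for preprocessing functions of a special
form. That class attains the conjectured threshold, but functions outside it can have
a larger overlap. Maillard, Krzakala, Lu and Zdeborov\'a \cite[Conjecture 2]{MKLZ}
predicted that one explicit function $\cT^\star$ is optimal among all spectral
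methods, for both the threshold and the overlap.

\subsection{Main results}

We assume only that $X$ is left rotationally invariant and that its spectrum converges
without extreme outliers. This covers the designs of both \cite{ZJVM} and
\cite{ZJVM2}.

\begin{informal}[Informal version of Theorems \ref{thm:main} and \ref{thm:opt}]
\leavevmode
\begin{enumerate}
\item For every $\cT$ bounded above, there are an explicit edge $\lambda_+$ and an
explicit increasing function $h$ on $(\lambda_+,\infty)$ with the following
properties. The second eigenvalue of $D$ tends to $\lambda_+$. If $h$ has a zero, the
top eigenvalue tends to it and the overlap has an explicit positive limit. Otherwise
the top eigenvalue tends to $\lambda_+$, and the overlap vanishes except possibly at
the critical point itself or when the top eigenspace is degenerate.
\item For a generic signal, $\cT^\star$ achieves an explicit overlap $\eta_\star$. No
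spectral method built from polynomials in $X$, $X^*$ and diagonal matrices
$\diag(f(y))$ achieves more.
\end{enumerate}
\end{informal}

Under the edge conditions of \cite{ZJVM}, neither exception in the first statement
occurs, so their conjecture follows (Corollary \ref{cor:gauss}). Without edge
conditions, the overlap can fail to have a limit at the critical point (Remark
\ref{rk:crit}). We need no continuity of $q$ or $\cT$, and no lower bound on $\cT$.
The last point matters because $\cT^\star$ is unbounded below in noiseless phase
retrieval.

\subsection{Technical ideas}

After conditioning on $X\beta$, the resolvent of $D$ can be written in terms of
$(I-LJ)^{-1}$. Here $J$ is a centered function of $T$ and $L$ is a centered function
of $XX^*$. Alternating products of such matrices have negligible trace, while their
quadratic forms in the direction $X\beta$ factorize. Far from the spectrum, summing a
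geometric series therefore gives everything we need. A positivity argument carries the
formulas down to the edge of the bulk, whatever the shape of that edge.

Optimality comes from one identity. Let $D^\star$ be the matrix \eqref{eq:D} for
$\cT^\star$, let $b=\beta/\|\beta\|$, and scale $X$ so that the entries of $X\beta$
have unit variance. When $\cT^\star$ is bounded, every polynomial $Q$ in the data
satisfies
\[
 \ip{b}{(I-D^\star)Qb}=d^{-1}\tr Q+o_P(1).
\]
A projection on a few eigenvectors has negligible normalized trace. So the only part
of $b$ that such a projection can detect lies in the approximate kernel of
$I-D^\star$, which is what $\cT^\star$ already finds.

\subsection{Related work}

\paragraph{Spectral methods.}
Reducing the top eigenvalue to a scalar equation by removing one direction goes back
to Lu and Li \cite{LL}. Haar designs with orthonormal columns were analyzed in
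\cite{DBMM,MDXMW}, and candidate outliers for correlated Gaussian designs were found
in \cite{LM}. For isotropic Gaussian multi-index models, see \cite{KZM,Def} and the
recent work \cite{KMP}, which gives the eigenvalue transition and the best threshold
for matrix-valued preprocessing. Products of the form $LJ$ appear in linearized
message passing \cite{MDXMW,MKLZ}. Up to sign, $I-D^\star$ is the Bethe Hessian of
\cite{MKLZ}.

\paragraph{Random matrix theory.}
Our self-consistent equation is a form of free subordination, as used for outliers in
\cite{BBCF}. The factorization in Lemma \ref{lem:words} is asymptotic conditional
freeness \cite{BLS}, known for unitary matrices from \cite{CDG,CG}. We prove the
version we need by the conditioning method of \cite{RSF,Tak}. Our bound on the bulk
combines a Fock space argument in the style of Lehner \cite{Leh}, also used in
\cite{KMP}, with the quantile coupling of Collins and Male \cite{CM}. Discontinuous
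transitions at thin edges are studied in \cite{ABC,BBCR}.

\section{Preliminaries}\label{sec:prelim}

We write $\ip uv=u^*v$ and order eigenvalues as $\lambda_1\ge\lambda_2\ge\cdots$.
Limits of random quantities are in probability. ``Haar'' refers to the orthogonal
group if $\F=\mathbb R$, and to the unitary group if $\F=\mathbb C$.

\subsection{Generalized linear models with left-invariant designs}

Put $K=X^*X$ and $b=\beta/\|\beta\|$. We assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item $n/d\to\delta\in(0,\infty)$ and $\|\beta\|^2/d\to1$. For every orthogonal
(unitary) $n\times n$ matrix $O$, the pair $(OX,\beta)$ has the law of $(X,\beta)$.
\item The empirical spectral distribution of $K$ converges weakly to a compactly
supported law $\mu$. Moreover $\lambda_1(K)\to x_+:=\max\supp\mu$ and
$\lambda_d(K)\to x_-:=\min\supp\mu$.
\item The measure $\sum_i|\ip{v_i(K)}b|^2\delta_{\lambda_i(K)}$ converges weakly to a
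law $\rho\ne\delta_0$.
\item The $\eps_i$ are i.i.d., with values in any measurable space, and independent of
$(X,\beta)$. The link $q$ is measurable.
\end{enumerate}
We call the signal \emph{generic} if $\rho=\mu$. This holds, for example, when $\beta$
is independent of $X$ and has i.i.d.\ entries of mean zero and variance one.

Let $\bar x=\int x\,d\rho$ and $\sigma^2=\bar x/\delta$. Let $\bar\Lambda$ have the
limiting eigenvalue law of $XX^*$, so that $\E f(\bar\Lambda)=\delta^{-1}\int f\,d\mu$
whenever $f(0)=0$. Let $\bar\Lambda_*$ have law $x\rho(dx)/\bar x$.

\subsection{Spectral estimator}

Let $\bar Z$ be a standard Gaussian in $\F$, with $\E|\bar Z|^2=1$, independent of
$\eps_1$. Define
\[
 \bar Y=q(\sigma\bar Z,\eps_1),\qquad r(y)=\E\big[|\bar Z|^2\mid\bar Y=y\big],\qquad
 \bar T=\cT(\bar Y).
\]
The variable $\bar r=r(\bar Y)$ is almost surely positive and has mean one. Define
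$\bar T_*$ by $\E f(\bar T_*)=\E[\bar r f(\bar T)]$. Our only assumption on the
preprocessing is:
\begin{enumerate}[label=(A\arabic*),start=5]
\item $\cT$ is measurable and $T_+:=\operatorname{ess\,sup}\bar T<\infty$.
\end{enumerate}

\section{Main results}\label{sec:main}

For $a>T_+$, define
\[
 G=\E\frac1{a-\bar T},\qquad \theta=a-\frac1G,\qquad J(u)=\frac1{G\,(a-u)}-1 .
\]
For $\lambda>\max(\theta x_-,\theta x_+)$ and $x\in[x_-,x_+]$, define
\[
 R(x)=\frac1{\lambda-\theta x},\qquad L(x)=\frac{xR(x)}G-1,
\]
and put $L(0)=-1$. We use the moments
\begin{align*}
 V_J&=\E J(\bar T)^2, & j&=\E J(\bar T_*), & V_J^*&=\Var J(\bar T_*),\\
 V_L&=\E L(\bar\Lambda)^2, & \ell&=\E L(\bar\Lambda_*), & V_L^*&=\Var L(\bar\Lambda_*).
\end{align*}
Note that $\E J(\bar T)=0$ and $j,\ell>-1$. We call $(a,\lambda)$ a \emph{stable pair}
if
\begin{equation}\label{eq:stable}
 \E L(\bar\Lambda)=0\qquad\text{and}\qquad V_JV_L<1 .
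\end{equation}
For a stable pair, set
\begin{equation}\label{eq:h}
 h=\frac{1-j\ell}{G(1+j)(1+\ell)},\qquad
 \nu=\frac{\big(\frac{1+\ell}{1+j}\big)^2V_J^*+V_JV_L^*}{1-V_JV_L},
\end{equation}
and define $\eta>0$ by
\begin{equation}\label{eq:eta}
 \eta^2=\frac{\big(\int xR\,d\rho\big)^2}
 {\int x^2R^2\,d\rho+\sigma^2\nu\int xR^2\,d\mu}.
\end{equation}

\begin{theorem}[Phase transition of the spectral estimator]\label{thm:main}
Assume (A1)--(A5). The values of $\lambda$ that belong to a stable pair form a
half-line $(\lambda_+,\infty)$. Each belongs to exactly one stable pair
$(a(\lambda),\lambda)$, and $h$ is a strictly increasing function of $\lambda$. Put
\[
 h_+=\lim_{\lambda\downarrow\lambda_+}h(\lambda),\qquad
 \lambda_*=\inf\{\lambda>\lambda_+:h(\lambda)>0\}.
\]
Then $\lambda_1(D)\to\lambda_*$ and $\lambda_2(D)\to\lambda_+$. The overlap behaves as
follows.
\begin{enumerate}
\item If $h_+<0$, then $\lambda_*$ is the unique solution of $j\ell=1$ in
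$(\lambda_+,\infty)$, and $|\ip{v_1(D)}b|\to\eta(\lambda_*)>0$.
\end{enumerate}
In the remaining cases $\lambda_*=\lambda_+$, and we assume that
\begin{equation}\label{eq:N}
 \lambda_+\ne0,\qquad\text{or else}\qquad T_+\ne0\ \text{ and }\ \rho(\{0\})=0 .
\end{equation}
\begin{enumerate}[start=2]
\item If $h_+>0$, then $|\ip{v_1(D)}b|\to0$.
\item If $h_+=0$, then
$|\ip{v_1(D)}b|\le\limsup_{\lambda\downarrow\lambda_+}\eta(\lambda)+o_P(1)$. The
$\limsup$ is zero if $\bar T$ is not constant and $a'(\lambda)\to\infty$ as
$\lambda\downarrow\lambda_+$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:proof}.

\begin{remark}[Degenerate top eigenspace]
Condition \eqref{eq:N} rules out cases such as $D\preceq0$ with a large kernel, where
the top eigenvector is not determined. It holds for all Gaussian designs below.
\end{remark}

\begin{remark}[The critical point]\label{rk:crit}
The last case cannot be turned into a limit in general. Consider real noiseless phase
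retrieval with i.i.d.\ $\mathcal N(0,1/d)$ design entries and $\cT(y)=y^2/(y^2+2)$.
The limiting overlap jumps from $0$ to $1/4$ at $\delta=1$. At $\delta=1$, both values
occur, depending on how $n/d$ approaches $1$. See Appendix \ref{app:ex}.
\end{remark}

\subsection{General Gaussian designs}

Let $X=\tilde X\Sigma^{1/2}$, where $\tilde X$ has i.i.d.\ centered Gaussian entries
of variance $1/n$ and is independent of $\beta$. As in \cite{ZJVM}, the spectral
distribution of $\Sigma$ converges to the law of a variable $\bar\Sigma$ with compact
support in $(0,\infty)$, and all eigenvalues eventually lie in any neighborhood of
that support. Suppose that $\|\beta\|^2/d\to1$ and that
$\sum_i|\ip{v_i(\Sigma)}b|^2\delta_{\lambda_i(\Sigma)}$ converges to the law of a
variable $\bar\Sigma_*$. An i.i.d.\ prior gives $\bar\Sigma_*\overset d=\bar\Sigma$.

Put $\cF_a=\bar T/(a-\bar T)$ and $m(a)=\E\cF_a$. Let $\gamma(a)$ be the solution,
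when it exists, of
\begin{equation}\label{eq:gamma}
 \frac1\delta\,\E\frac{\bar\Sigma}{\gamma-m\bar\Sigma}=1,\qquad
 \gamma>\max_{x\in\supp\bar\Sigma}mx .
\end{equation}
Set $\psi(a)=a\gamma(a)$. Let $(a^\circ,\infty)\subset(T_+,\infty)$ be the largest
half-line on which $\psi$ is defined and $\psi'>0$. Finally, set
\[
 \Theta(a)=\frac{\E[(|\bar Z|^2-1)\cF_a]}{\E\bar\Sigma_*}\;
 \E\frac{\bar\Sigma_*^2}{\gamma-m\bar\Sigma_*}.
\]

\begin{corollary}\label{cor:gauss}
In this setting, assume (A4), (A5) and $T_+>0$. Then $\lambda_2(D)\to\psi(a^\circ+)$,
and the equation $\Theta(a)=1$ has at most one root in $(a^\circ,\infty)$.
\begin{enumerate}
\item If there is a root $a^*$, then $\lambda_1(D)\to\psi(a^*)$ and
\[
 |\ip{v_1(D)}b|^2\to
 \frac{\psi'(a)\,\E[(|\bar Z|^2-1)\cF_a]}{-a\,\Theta'(a)\,\E\bar\Sigma_*}
 \Big(\E\frac{\bar\Sigma_*}{\gamma-m\bar\Sigma_*}\Big)^2\bigg|_{a=a^*}>0 .
\]
\item If there is no root, then $\lambda_1(D)\to\psi(a^\circ+)$. The overlap tends to
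zero if $\psi'(a^\circ+)=0$ and $\bar T$ is not constant. It also tends to zero if
$\bar\Sigma_*\overset d=\bar\Sigma$ and $\limsup_{a\downarrow a^\circ}\Theta(a)<1$.
\end{enumerate}
In particular, under the assumptions of \cite{ZJVM} with i.i.d.\ noise, their
condition $a^*>a^\circ$ is necessary and sufficient for an outlier, and also for a
positive limiting overlap.
\end{corollary}

The proof is in Appendix \ref{app:gauss}. The corollary also gives the extension to
aligned signals that is anticipated in \cite{ZJVM}.

\subsection{Optimal spectral methods}

A \emph{polynomial matrix} is a fixed finite linear combination of products of $X$,
$X^*$ and matrices $\diag(f(y))$, with each $f$ bounded and measurable. The identity
counts as an empty product. A sequence of random matrices is \emph{admissible} if, for
every $\epsilon>0$, it lies within $\epsilon$ in operator norm of some polynomial
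matrix with probability tending to one. Admissibility is preserved by sums, products
and continuous functions of Hermitian matrices.

For a generic signal, put $\bar U=\bar\Lambda/\sigma^2$, which has mean one. Define
\[
 \cT^\star(y)=1-\frac1{r(y)},
\]
which is the function of \cite{LAL,MKLZ} up to a positive factor. Consider the system
\begin{equation}\label{eq:st}
 \E\frac{\bar r}{1+s\bar r}=\E\frac{\bar U}{1+t\bar U}=\frac1{1+s+t},\qquad s,t>0 .
\end{equation}

\begin{theorem}[Optimal threshold and overlap]\label{thm:opt}
Assume (A1)--(A4) and $\rho=\mu$. The system \eqref{eq:st} has a solution if and only
if
\begin{equation}\label{eq:thr}
 \Var(\bar r)\,\Var(\bar U)>1,
\end{equation}
and the solution is then unique. Put $\eta_\star=\sqrt{\delta t/(1+s+t)}$ if
\eqref{eq:thr} holds, and $\eta_\star=0$ otherwise.
\begin{enumerate}
\item If \eqref{eq:thr} holds and $\cT=\cT^\star$, then
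$\lambda_1(D)\to\sigma^2>\lambda_+$ and $|\ip{v_1(D)}b|\to\eta_\star$.
\item Let $M$ be an admissible square matrix whose limiting singular value
distribution has no atom at $0$. Let $N$ be an admissible matrix with $d$ rows and as
many columns as $M$. Then every random unit vector $v$ with $\|Mv\|\to0$ satisfies
\[
 |\ip{Nv}{b}|\le\eta_\star\|Nv\|+o_P(1).
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:opt}.

\begin{remark}[Methods covered]\label{rk:covered}
Let $v$ be an eigenvector of an admissible matrix $M_0$, Hermitian or not, whose
eigenvalue tends to $\lambda$. Then part 2 applies with $M=M_0-\lambda I$, and $N$
allows a linear postprocessing of $v$. The condition on atoms says that $v$ is not
picked from an approximate eigenspace of dimension proportional to $d$. Without it,
$M=0$ would allow $v=b$.

For any $\cT$ satisfying (A5), the matrix $(z-D)^{-1}$ is admissible for large $z$, by
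Lemma \ref{lem:res}. So the overlap of $v_1(D)$ is at most $\eta_\star+o_P(1)$ whenever
the limiting spectral distribution of $D$ has no atom at $\lambda_*$. This always
holds in case 1 of Theorem \ref{thm:main}, and in every case of Corollary
\ref{cor:gauss}.
\end{remark}

\begin{remark}[The converse in \cite{ZJVM}]\label{rk:mono}
For Gaussian designs, $\Var\bar U=\delta\,\E\bar\Sigma^2/(\E\bar\Sigma)^2$, so
\eqref{eq:thr} is the threshold of \cite{ZJVM}. The converse given there assumes that
an auxiliary function $\phi$ is decreasing for every $\cT$. Theorem \ref{thm:opt}
needs no such hypothesis. In fact, the hypothesis is false for noiseless phase
retrieval whenever $\bar\Sigma$ is not constant; see Appendix \ref{app:ex}.
\end{remark}

\begin{remark}[The conjecture of \cite{MKLZ}]\label{rk:right}
The class of ``all spectral methods'' is not defined in \cite{MKLZ}. With the
definition above, Theorem \ref{thm:opt} proves the conjecture for real and complex
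bi-invariant designs satisfying (A2). The conjecture is stated under right invariance
alone, and in that generality it is false; see Appendix \ref{app:ex}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Overview of the argument}

By (A1), we may write $X=OS$, where $S$ is a function of $K$ with $S^*S=K$, and $O$ is
Haar and independent of $(K,\beta,\eps)$. Put
\[
 e=\frac{Sb}{\|Sb\|},\qquad g=Oe=\frac{Xb}{\|Xb\|},\qquad w=S^*e=X^*g .
\]
The vector $g$ is uniform on the sphere, and $\|X\beta\|^2/n\to\sigma^2$. By
Scheff\'e's lemma, any two coordinates of $X\beta$ converge in total variation to
independent copies of $\sigma\bar Z$. A second moment computation then gives, for
every bounded measurable $f$,
\begin{equation}\label{eq:lln}
 \frac1n\sum_i f(y_i)\to\E f(\bar Y),\qquad
 \sum_i|g_i|^2f(y_i)\to\E[\bar rf(\bar Y)] .
\end{equation}
Each coordinate of $X\beta$ has a density, so $T\preceq T_+I$ almost surely.

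To prove a limit in probability, we may pass to subsequences along which countably
many other such limits hold almost surely. We do so without further comment. We
condition on $(K,\beta,g,\eps)$. Then $S$, $T$, $e$, $g$ and $w$ are deterministic,
and $O$ is Haar conditioned on $Oe=g$.

Section \ref{sec:words} evaluates alternating products. Section \ref{sec:res} uses
them to compute the resolvent for large $\lambda$. Section \ref{sec:bulk} identifies
the edge of the bulk, and Section \ref{sec:end} treats the top eigenpair.

\subsection{Alternating products}\label{sec:words}

\begin{lemma}\label{lem:words}
Let $J_1,\dots,J_k$ and $L^0_1,\dots,L^0_{k-1}$ be deterministic Hermitian
$n\times n$ matrices with bounded norms and traces $o(n)$. Put $L_i=OL_i^0O^*$ and
\[
 \sW=J_1L_1J_2\cdots L_{k-1}J_k,\qquad
 \Pi(\sW)=\prod_i\ip g{J_ig}\prod_i\ip e{L_i^0e}.
\]
For deterministic vectors $p,p'$ and matrices $C$ of bounded norm,
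\[
 \ip{Op'}{\sW Op}=\Pi(\sW)\ip{p'}e\ip ep+o_P(1),\qquad \tr(CO^*\sW O)=o_P(n).
\]
The same holds with the roles of $(J_i,g,O)$ and $(L_i^0,e,O^*)$ exchanged.
\end{lemma}

\begin{proof}
First let $p\perp e$, and evaluate $O^*\sW Op$ from right to left. At each stage, $O$
has been revealed on a subspace $E\ni e$ of bounded dimension, with image $E'\ni g$.
Conditionally, it is a Haar isometry from $E^\perp$ to $E'^\perp$.

Suppose that the next input $u$ has projection $o_P(1)$ on $E$. Then
$Ou=c\xi+o_P(1)$, where $c$ is bounded and $\xi$ is conditionally uniform on the unit
sphere of $E'^\perp$. The revealed image becomes $E'\oplus\F\xi$. If $J_i$ is the next
factor, then $J_i\xi$ has projection $o_P(1)$ on $E'$, and
$\ip\xi{J_i\xi}=n^{-1}\tr J_i+o_P(1)=o_P(1)$. So the next input, to which $O^*$ is
applied, again has negligible projection on the revealed subspace. The step for $O^*$
is the same. By induction, every output is asymptotically orthogonal to any bounded
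deterministic vector. The same is true of a chain that starts by applying $O^*$ to a
deterministic vector orthogonal to $g$.

For general $p$, write $p=\ip epe+p^\perp$ and use $Oe=g$. Next split $J_kg$ into its
components along and orthogonal to $g$, use $O^*g=e$, and continue. Each orthogonal
component starts a chain of the kind just treated. What remains is
$\Pi(\sW)\ip{p'}e\ip ep$.

The error is bounded, and it tends to zero for every bounded sequence $(p,p')$. Hence
it tends to zero in mean, uniformly in $(p,p')$. Averaging over an orthonormal basis
$(p_i)$ with $p_i'=C^*p_i$ gives the trace estimate, because
$\sum_i|\ip e{p_i}|\le\sqrt n$.
\end{proof}

\subsection{Stable pairs and the resolvent}\label{sec:res}

Write $I_k=\int x^kR\,d\rho$ and $\kappa=\delta^{-1}\int xR^2\,d\mu>0$. Thus
$I_2=\bar x\,G(1+\ell)$.

\begin{lemma}\label{lem:pairs}
Each $\lambda$ belongs to at most one stable pair. The set $\mathcal S$ of those that
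belong to one is open and contains all large $\lambda$. On $\mathcal S$, the function
$a(\lambda)$ is analytic, and
\begin{align}
 a'&=\frac{\kappa}{G^2(1-V_JV_L)}>0,\label{eq:a'}\\
 h'&=a'\Big(\frac{V_J^*}{(1+j)^2}+\frac{V_JV_L^*}{(1+\ell)^2}\Big)
   +\frac{\bar x}{I_2^2}\int x^2R^2\,d\rho
   =\frac{\bar xI_1^2}{I_2^2\,\eta^2}>0.\label{eq:h'}
\end{align}
As $\lambda\to\infty$, we have $\theta/\lambda\to0$ and $\sup|L|=O(1)$. Also
$|J|\le1$ eventually, and $J\to0$ uniformly on bounded subsets of $(-\infty,T_+]$.
\end{lemma}

\begin{proof}
Suppose that $(a_1,\lambda)$ and $(a_2,\lambda)$ are stable, with $a_1\ne a_2$. Put
$c_J=\E[J_1(\bar T)J_2(\bar T)]$ and $c_L=\E[L_1(\bar\Lambda)L_2(\bar\Lambda)]$. The
definition of $G$ gives
\[
 G_1-G_2=-(a_1-a_2)G_1G_2(1+c_J),\qquad \theta_1-\theta_2=-(a_1-a_2)c_J .
\]
Since $G_i=\E[\bar\Lambda R_i(\bar\Lambda)]$, we also have
$G_1-G_2=(\theta_1-\theta_2)G_1G_2(1+c_L)$. Hence $c_Jc_L=1$. This contradicts
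stability, by Cauchy--Schwarz.

Next, $\partial_aG=-G^2(1+V_J)$ and $\partial_a\theta=-V_J$. At a zero of
$\E[\bar\Lambda R(\bar\Lambda)]-G$, the partial derivatives of this function in $a$
and $\lambda$ are therefore $G^2(1-V_JV_L)$ and $-\kappa$. The implicit function
theorem gives openness, analyticity and \eqref{eq:a'}.

Put $\theta_*=a-1/\E(a-\bar T_*)^{-1}$. Then $h=\theta-\theta_*+\bar x/I_2$, and
\[
 \partial_a\theta_*=-\frac{V_J^*}{(1+j)^2},\qquad
 \partial_\theta\frac{\bar x}{I_2}=-1-\frac{V_L^*}{(1+\ell)^2}.
\]
This gives the first equality in \eqref{eq:h'}. The second follows from \eqref{eq:a'}
and \eqref{eq:eta}.

Finally, let $a\to\infty$. By dominated convergence, $m:=\theta G=aG-1\to0$. This
gives the claims on $J$, and $V_J\to0$. With $\lambda=c/G$, we have
$1+L(x)=x/(c-mx)$. For small $m$, the equation $\E L(\bar\Lambda)=0$ has a solution
$c$ that depends continuously on $m$ and tends to $\E\bar\Lambda>0$. So $L$ is
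bounded, the pair is stable, $\lambda\to\infty$, and $\theta/\lambda=m/c\to0$.
\end{proof}

For a stable pair, we also write $R=R(K)$, $J=J(T)$ and $L=G^{-1}XRX^*-I$ for the
corresponding matrices. Both $J$ and $L$ have trace $o(n)$. Moreover $\ip g{Jg}\to j$
and $\ip g{Lg}\to\ell$.

\begin{lemma}\label{lem:res}
For each sufficiently large $\lambda$, the matrix $(\lambda-D)^{-1}$ is admissible.
For bounded deterministic $C$ and bounded measurable $f$,
\begin{align}
 d^{-1}\tr C(\lambda-D)^{-1}&=d^{-1}\tr CR+o_P(1),\label{eq:r1}\\
 n^{-1}\tr f(T)X(\lambda-D)^{-1}X^*&\to\E\frac{f(\bar T)}{a-\bar T},\label{eq:r2}\\
 \ip w{(\lambda-D)^{-1}w}&\to1/h(\lambda),\label{eq:r3}\\
 \ip b{(\lambda-D)^{-1}b}&\to H(\lambda),\label{eq:r4}
\end{align}
where
\begin{equation}\label{eq:H}
 H=I_0+\frac{j}{G(1-j\ell)}\frac{I_1^2}{\bar x}
  =\Big(I_0-\frac{I_1^2}{I_2}\Big)+\frac{\bar xI_1^2}{I_2^2\,h}.
\end{equation}
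\end{lemma}

\begin{proof}
We first show that $\|(LJ)^2\|\le1/2$ with probability tending to one. Fix a small
$\epsilon$. Let $P$ project on the coordinates with $T_{ii}<-u_0$. By \eqref{eq:lln},
we can choose $u_0$ so that $\operatorname{rank}P\le\epsilon n$ and
$\|Pg\|^2\le\epsilon$.

For a fixed unit vector $u\perp g$, the vector $O^*u$ is uniform on the unit sphere of
$e^\perp$. So $\ip u{Lu}$ has mean $o(1)$ and satisfies L\'evy's concentration
inequality. Take a union bound over a $1/4$-net of the unit sphere in the projection
of $\operatorname{ran}P$ onto $g^\perp$. Together with $\|Pg\|^2\le\epsilon$, this
gives $\|PLP\|\le C_1\sqrt\epsilon\,\|L\|$, where $C_1$ is an absolute constant. For
large $\lambda$, we have $\|J\|\le1$ and $\|J(I-P)\|\le\epsilon$. Thus
$\|JLJ\|\le(C_1\sqrt\epsilon+2\epsilon)\|L\|$. Since $\|L\|$ is bounded uniformly in
large $\lambda$, the claim follows.

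Now $T-\theta=G^{-1}J(I+J)^{-1}$, so
$\lambda-D=R^{-1}-G^{-1}X^*J(I+J)^{-1}X$. The Woodbury formula gives
\begin{align*}
 (\lambda-D)^{-1}&=R+G^{-1}RX^*J(I-LJ)^{-1}XR,\\
 X(\lambda-D)^{-1}X^*&=G\,(I+J)(I-LJ)^{-1}(I+L).
\end{align*}
The Neumann series for $(I-LJ)^{-1}$ converges geometrically in norm. This proves
admissibility, and lets us apply Lemma \ref{lem:words} term by term. The trace
estimates give \eqref{eq:r1} and \eqref{eq:r2}. For bounded deterministic $u$, since
$|j\ell|<1$ for large $\lambda$,
\[
 \ip u{(\lambda-D)^{-1}u}=\ip u{Ru}+\frac j{G(1-j\ell)}|\ip e{SRu}|^2+o_P(1).
\]
Taking $u=b$ gives \eqref{eq:r4}. For $u=w$, we have
$\ip w{Rw}=\ip e{SRw}\to G(1+\ell)$, which gives \eqref{eq:r3}. The two forms of $H$
agree by \eqref{eq:h}.
\end{proof}

\subsection{Right edge of the bulk of $D$}\label{sec:bulk}

We use the following result of Haagerup and Thorbj\o rnsen \cite{HT} (GUE) and Schultz
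\cite{Sch} (GOE). Let $\Xi_1,\Xi_2$ be independent normalized GUE or GOE matrices, and
let $\mathsf s_1,\mathsf s_2$ be free semicircular operators. Then
$\|p(\Xi_1,\Xi_2)\|\to\|p(\mathsf s_1,\mathsf s_2)\|$ almost surely, for every
noncommutative polynomial $p$. By polynomial approximation, the extreme eigenvalues of
$f_1(\Xi_1)+f_2(\Xi_2)$ then converge to the ends of the spectrum of
$f_1(\mathsf s_1)+f_2(\mathsf s_2)$, for all continuous real $f_1,f_2$.

\begin{lemma}\label{lem:parallel}
Let $A\succeq0$ and $B\succ0$ be deterministic matrices of bounded norm whose spectral
distributions converge to laws of mean one. For an unconditioned Haar matrix $O$,
\[
 \lambda_1\big(A^{1/2}O^*(I-B^{-1})OA^{1/2}\big)\le1+o_P(1).
\]
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Take the quantile function of the limiting law of $A$, shift it
slightly to the left, raise it above $\sup_n\|A\|$ near the top, and choose a slightly
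larger continuous function. Composing with the semicircle distribution function gives
a continuous $f_1$, bounded away from zero, with two properties. Its semicircular mean
is at most $1+\epsilon$, and $\lambda_i(A)\le\lambda_i(f_1(\Xi_1))$ for all $i$ with
probability tending to one. Choose $f_2$ for $B$ in the same way.

The eigenvectors of $\Xi_1,\Xi_2$ are Haar and independent of the eigenvalues. After a
common rotation, we may therefore couple the matrices so that $A\preceq f_1(\Xi_1)$ and
$O^*BO\preceq f_2(\Xi_2)$ with probability tending to one.

Realize $\mathsf s_1,\mathsf s_2$ on the free product of pointed Hilbert spaces
$(\mathcal H_i,\xi_i)$. For each $i$, the product factors as
$\mathcal H_i\otimes\mathcal H(i)$, with $\mathsf s_i$ acting on the first factor.
Here $\mathcal H(i)$ is spanned by the vacuum and the reduced words that do not begin
in $\mathcal H_i\ominus\xi_i$. Let $Q_i$ project on $\xi_i\otimes\mathcal H(i)$. By
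Cauchy--Schwarz, $c^{-1}\succeq\xi_i\xi_i^*/\ip{\xi_i}{c\,\xi_i}$ for every positive
invertible $c$ on $\mathcal H_i$. So $f_i(\mathsf s_i)^{-1}\succeq Q_i/(1+\epsilon)$.
Every reduced word lies in $\mathcal H(1)$ or $\mathcal H(2)$, so $Q_1+Q_2\succeq I$.

It follows that $f_1(\Xi_1)^{-1}+f_2(\Xi_2)^{-1}\succeq(1-2\epsilon)I$ with
probability tending to one. Then $I-O^*B^{-1}O\preceq f_1(\Xi_1)^{-1}+2\epsilon I$.
Conjugating by $A^{1/2}$ bounds the eigenvalue by $1+2\epsilon\|A\|$.
\end{proof}

We will use one standard fact repeatedly. Consider positive measures on a fixed
half-line $(-\infty,c]$, with bounded masses, whose transforms
$\int(\lambda-u)^{-1}$ converge for all large $\lambda$. Then the measures converge
vaguely, and the limit has the limiting transform. By \eqref{eq:r1}, the spectral
distribution of $D$ thus converges vaguely to a nonzero measure $\mu_D$, whose
transform is $\int R\,d\mu$ for large $\lambda$. We \emph{define}
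$\lambda_+=\max\supp\mu_D$. Let $D'$ be the compression of $D$ to $w^\perp$.

\begin{lemma}\label{lem:edge}
We have $\mathcal S=(\lambda_+,\infty)$. Both $\lambda_1(D')$ and $\lambda_2(D)$
converge to $\lambda_+$.
\end{lemma}

\begin{proof}
The matrix $S$ restricts to a map $S':w^\perp\to e^\perp$, and $O$ restricts to a Haar
isometry $O':e^\perp\to g^\perp$. Hence $D'=S'^*O'^*T'O'S'$, where $T'$ is the
compression of $T$ to $g^\perp$. By interlacing, $T'$ and $K'=S'^*S'$ have the same
limiting spectral distributions as $T$ and $K$, and satisfy the same bounds.

For a stable pair, put $R'=R(K')$, $C=G^{-1/2}S'R'^{1/2}$ and $B=G^{-1}(a-T')^{-1}$.
Then
\[
 \lambda-D'=R'^{-1/2}\big(I-C^*O'^*(I-B^{-1})O'C\big)R'^{-1/2}.
\]
The limiting spectral laws of $CC^*$ and $B$ have mean one, by \eqref{eq:stable}.
Lemma \ref{lem:parallel} with $A=CC^*$ gives $\lambda_1(D')\le\lambda+o_P(1)$. On the
other hand, $\lambda_1(D')\ge\lambda_2(D)\ge\lambda_+-o_P(1)$, by interlacing and the
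definition of $\lambda_+$. Since $\mathcal S$ is open, we get
$\mathcal S\subset(\lambda_+,\infty)$. It remains to show that the largest half-line
$(\lambda_0,\infty)$ in $\mathcal S$ has $\lambda_0=\lambda_+$.

For bounded continuous $f\ge0$, consider the measures
\[
 \frac1d\sum_i\ip{v_i(D)}{f(K)v_i(D)}\delta_{\lambda_i(D)},\qquad
 \frac1n\sum_i\ip{Xv_i(D)}{f(T)Xv_i(D)}\delta_{\lambda_i(D)} .
\]
Both are dominated by a constant multiple of the spectral distribution of $D$. By
\eqref{eq:r1} and \eqref{eq:r2}, they have vague limits, which are supported in
$(-\infty,\lambda_+]$. The masses of the limits are at most $\int f\,d\mu$ and
$x_+\E f(\bar T)$. By analytic continuation, their transforms are $\int fR\,d\mu$ and
$\E[f(\bar T)/(a-\bar T)]$ for all $\lambda>\lambda_0$. Each transform is at most the
mass divided by $\lambda-\lambda_+$. Since $f$ is arbitrary,
\begin{equation}\label{eq:pos}
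 \lambda-\theta x_\pm\ge\lambda-\lambda_+,\qquad a-T_+\ge(\lambda-\lambda_+)/x_+ .
\end{equation}
Now take $f=1$ in the second transform and differentiate. By \eqref{eq:a'},
\begin{equation}\label{eq:pos2}
 \frac{(1+V_J)\kappa}{1-V_JV_L}=-\frac{d}{d\lambda}G(a(\lambda))
 \le\frac{x_+}{(\lambda-\lambda_+)^2}.
\end{equation}
If $\lambda_0>\lambda_+$, then \eqref{eq:pos} and \eqref{eq:pos2} show that
$(a(\lambda_0+),\lambda_0)$ is a stable pair. This contradicts the maximality of the
half-line, because $\mathcal S$ is open.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:main}}\label{sec:end}

\paragraph{The top eigenvalue.}
Let $\hat w=w/\|w\|$, and let $u$ be the projection of $D\hat w$ on $w^\perp$. Note
that $\|w\|$ has a positive limit. Define
\[
 h_n(\lambda)=\|w\|^{-2}\big(\lambda-\ip{\hat w}{D\hat w}-\ip u{(\lambda-D')^{-1}u}\big).
\]
By the Schur complement formula, $h_n=1/\ip w{(\lambda-D)^{-1}w}$ for
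$\lambda>\lambda_1(D)$. Also, for $\lambda>\lambda_1(D')$, we have $\lambda-D\succ0$
exactly when $h_n(\lambda)>0$.

On $(\lambda_1(D'),\infty)$, the function $h_n$ is increasing and concave. It
converges to $h$ at large $\lambda$, by \eqref{eq:r3}. Hence
$h_n'=\|w\|^{-2}(1+\ip u{(\lambda-D')^{-2}u})$ is bounded at some fixed large point.
By this formula and Lemma \ref{lem:edge}, $h_n'$ is then eventually bounded on each
compact subset of $\mathbb C\setminus(-\infty,\lambda_+]$. Vitali's theorem gives
$h_n\to h$ on $(\lambda_+,\infty)$. Since $h$ is strictly increasing, and positive for
large $\lambda$, we conclude that $\lambda_1(D)\to\lambda_*$.

\paragraph{The overlap.}
By \eqref{eq:r4}, the measure $\sum_i|\ip{v_i(D)}b|^2\delta_{\lambda_i(D)}$ converges
vaguely to a measure on $(-\infty,\lambda_*]$. By analytic continuation,
\eqref{eq:r4} holds for all $\lambda>\lambda_*$. The atom of the limit at $\lambda_*$
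is
\[
 \alpha=\lim_{\lambda\downarrow\lambda_*}(\lambda-\lambda_*)H(\lambda).
\]
Therefore $|\ip{v_1(D)}b|^2\le\alpha+o_P(1)$. Equality holds if $\lambda_*>\lambda_+$,
because $\lambda_1(D)$ is then the only eigenvalue near $\lambda_*$. In that case,
\eqref{eq:H} and \eqref{eq:h'} give $\alpha=\eta(\lambda_*)^2$. This proves case 1.

Now let $\lambda_*=\lambda_+$ and $\lambda\downarrow\lambda_+$. Then $\theta$
increases to a finite limit $\theta_+\le T_+$, so $I_2$ stays bounded away from zero.
We claim that, under \eqref{eq:N},
\begin{equation}\label{eq:claim}
 (\lambda-\lambda_+)\big(I_0-I_1^2/I_2\big)\to0,\qquad I_1/I_2=O(1).
\end{equation}
Suppose first that $\lambda_+\neq0$. The second claim follows from
$\lambda I_1=\bar x+\theta I_2$. For the first, take $c=\theta/\lambda$ in
\[
 0\le I_0-\frac{I_1^2}{I_2}=\min_c\int(1-cx)^2R\,d\rho
 \le\lambda^{-2}\int(\lambda-\theta x)\,d\rho .
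\]
Suppose next that $\lambda_+=0$. Then $\theta_+\le0$, since $\theta x_+<\lambda$. If
$\theta_+=0$, then $G=\E[\bar\Lambda R(\bar\Lambda)]\to\infty$. This forces $a\to T_+$
and $\theta_+=T_+$, contrary to \eqref{eq:N}. So $\theta_+<0$. Then $xR(x)$ is
bounded, and $\lambda I_0\to\rho(\{0\})=0$. This proves \eqref{eq:claim}.

By \eqref{eq:H} and \eqref{eq:claim},
\[
 \alpha=\lim_{\lambda\downarrow\lambda_+}
 \frac{\bar xI_1^2}{I_2^2}\cdot\frac{\lambda-\lambda_+}{h(\lambda)} .
\]
This is zero if $h_+>0$, which proves case 2. If $h_+=0$, concavity gives
$h(\lambda)\ge(\lambda-\lambda_+)h'(\lambda)$, so $\alpha\le\limsup\eta(\lambda)^2$ by
\eqref{eq:h'}.

Finally, $V_J^*/(1+j)^2$ is the variance of $(a-\bar T_*)^{-1}$ after normalizing it to
have mean one. If $\bar T$ is not constant, neither is $\bar T_*$, and this variance
stays bounded away from zero while $a$ is bounded. Then $a'\to\infty$ implies
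$h'\to\infty$ and $\eta\to0$, by \eqref{eq:h'} and \eqref{eq:claim}. This proves
case 3.\qed

\section{Discussion}

\paragraph{Information-theoretic limits.}
Theorem \ref{thm:opt} bounds spectral methods, not all estimators. It does not cover
nonlinear refinements of an eigenvector, or estimators that use a fixed vector, such
as $X^*f(y)$. We do not determine when \eqref{eq:thr} is also the
information-theoretic threshold.

\paragraph{Assumptions.}
Our limits hold in probability, whereas \cite{ZJVM} obtains the limit of
$\lambda_2(D)$ almost surely. Their noise also need not be i.i.d. The proof of Theorem
\ref{thm:main} uses the i.i.d.\ assumption only through \eqref{eq:lln} and the bound
$T\preceq T_+I$. Left invariance is used throughout, and extending the results to
designs such as coded diffraction patterns remains open.

\appendix

\section{Proof of Theorem \ref{thm:opt}}\label{app:opt}

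Rescale $X$ so that $\sigma=1$, absorbing the factor into $q$. Then
$\bar U=\bar\Lambda$ and $\bar x=\delta$. Also
$\E f(\bar\Lambda_*)=\E[\bar Uf(\bar U)]$.

\subsection{The estimator with preprocessing $\cT^\star$}

Take $\cT=\cT^\star$, so that $T_+\le1$. Let $a=1+s$ with $s>0$, and put $t=-\theta$.
Then
\[
 G=\E\frac{\bar r}{1+s\bar r}=\frac1{1+s+t},
\]
and $t\ge0$ by Jensen's inequality. For $\lambda\ge1$, the equation
$\E L(\bar\Lambda)=0$ reads
\begin{equation}\label{eq:s}
 \E\frac{\bar U}{\lambda+t\bar U}=G .
\end{equation}
Suppose that it holds. We have the pointwise identities
\[
 (1+s\bar r)(1+J)=\bar r/G,\qquad(\lambda+t\bar U)(1+L)=\bar U/G .
\]
Taking expectations gives $sj=t$ and $t\ell=1+s-\lambda$. Multiplying the identities by
$J$ and $L$, respectively, before taking expectations gives $V_J+sV_J^*=j$ and
$\lambda V_L+tV_L^*=\lambda\ell$. Hence
\begin{equation}\label{eq:jl}
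 V_JV_L\le j\ell=1-\frac{\lambda-1}s .
\end{equation}

For each $\lambda=1+\epsilon>1$, equation \eqref{eq:s} has a solution $s>0$. Indeed,
as $s\to0$, its two sides tend to $1/\lambda$ and $1$. As $s\to\infty$, we have
$t=o(s)$, so the left side is at least $1/(\lambda+tx_+)>G$. By \eqref{eq:jl}, the
solution gives a stable pair with $h>0$. Therefore $\lambda_*\le1$. Since
$I_1=\delta G$, formula \eqref{eq:H} becomes
\begin{equation}\label{eq:ceps}
 c_\epsilon^2:=\epsilon H(1+\epsilon)=\epsilon I_0+\frac{\delta t}{1+s+t},
 \qquad 0<I_0\le1 .
\end{equation}
As $\epsilon\downarrow0$, the solution $s$ decreases to some $s_0\ge0$.

If $s_0=0$, then $t\to0$, $1+J\to\bar r$ and $1+L\to\bar U$. Fatou's lemma and
\eqref{eq:jl} show that \eqref{eq:thr} fails, and \eqref{eq:ceps} gives
$c_\epsilon\to0$.

If $s_0>0$, the limit of $(s,t)$ solves \eqref{eq:st}; its second coordinate is
positive because $t\ell=s_0$. Now take any solution of \eqref{eq:st}. It satisfies
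\eqref{eq:s} with $\lambda=1$, so $j\ell=1$. Thus $\bar r$ is not constant, $V_J^*>0$,
and the inequality in \eqref{eq:jl} is strict. So $(1+s,1)$ is a stable pair. By Lemma
\ref{lem:pairs}, $s=s_0$, and the solution is unique. We also get
$\lambda_*=1>\lambda_+$. Moreover, $j=\E[(\bar r-1)J]$ and $\ell=\E[(\bar U-1)L]$, so
\[
 1=(j\ell)^2\le V_JV_L\Var(\bar r)\Var(\bar U)<\Var(\bar r)\Var(\bar U).
\]

Hence \eqref{eq:st} is solvable exactly when \eqref{eq:thr} holds. In both cases,
\begin{equation}\label{eq:climit}
 c_\epsilon\to\eta_\star\qquad\text{as }\epsilon\downarrow0 .
\end{equation}
Under \eqref{eq:thr}, this limit is $\sqrt\alpha$, where $\alpha$ is the atom from
Section \ref{sec:end}. This proves part 1.

\subsection{An integration by parts identity}

Let $\mathcal A$ be the algebra of $d\times d$ polynomial matrices. Subtracting means,
and using induction on the length of a product, shows that $\mathcal A$ is spanned by
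matrices of two kinds:
\[
 p(K)\qquad\text{and}\qquad p(K)X^*\sW Xp'(K),\quad \sW=J_1L_1\cdots L_{k-1}J_k .
\]
Here $p,p'$ are polynomials, $J_i=\diag(f_i(y))$ with $\E f_i(\bar Y)=0$, and
$L_i=p_i(XX^*)$ with $\E p_i(\bar\Lambda)=0$. By Lemma \ref{lem:words}, the limits
\[
 \omega(Q)=\lim\ip b{Qb},\qquad\tau(Q)=\lim d^{-1}\tr Q
\]
exist for $Q\in\mathcal A$, and hence for all admissible $d\times d$ matrices $Q$. The
same reduction shows that admissible square matrices have limiting singular value
distributions.

From now on, $\Pi(\sW)$ denotes the limit of the product in Lemma \ref{lem:words}. Let
$\sW'$ be either the identity, or a centered alternating product that begins with an
$L$ and ends with a $J$. Define $\Pi(\sW')$ by the same product. Splitting a bounded
$f$ into a centered part and a constant, Lemma \ref{lem:words} gives
\begin{equation}\label{eq:rule}
 \ip{Xb}{\diag(f(y))\,\sW'Xp'(K)b}\to
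 \E[\bar rf(\bar Y)]\;\Pi(\sW')\int xp'\,d\mu .
\end{equation}

\begin{lemma}\label{lem:ibp}
Suppose that $r$ is bounded away from zero, and let $D^\star$ be the matrix
\eqref{eq:D} for $\cT^\star$. Then $\omega((I-D^\star)Q)=\tau(Q)$ for every admissible
$d\times d$ matrix $Q$.
\end{lemma}

\begin{proof}
Put $\Delta=\diag(1/r(y))$, so that $I-D^\star=I-K+X^*\Delta X$. It suffices to check
the two kinds of spanning elements.

For $Q=p(K)$, we have $\omega(Q)=\tau(Q)$ because $\rho=\mu$. Also
$\omega(X^*\Delta XQ)=\omega(KQ)$ by \eqref{eq:rule}, because
$\E[\bar r\cdot\bar r^{-1}]=1$. The identity follows.

For $Q=p(K)X^*\sW Xp'(K)$, we have $\tau(Q)=0$. Write $Xp(K)X^*=cI+L_0$, where
$c=\delta^{-1}\int xp\,d\mu$ and $L_0$ is centered. Put $\ell_0=\lim\ip g{L_0g}$ and
$\pi=\Pi(\sW)\int xp'\,d\mu$. Lemma \ref{lem:words} gives
\[
 \omega(Q)=c\pi,\qquad\omega(KQ)=(c+\ell_0)\pi .
\]
Moreover,
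\[
 \omega(X^*\Delta XQ)=c\lim\ip{Xb}{\Delta\sW Xp'(K)b}
 +\lim\ip{Xb}{\Delta L_0\sW Xp'(K)b}.
\]
Apply \eqref{eq:rule} to the first term with $f=f_1/r$. It vanishes, because
$\E f_1(\bar Y)=0$. The second term equals $\ell_0\pi$. The total is
$c\pi-(c+\ell_0)\pi+\ell_0\pi=0$.
\end{proof}

\begin{lemma}\label{lem:ineq}
For every channel, every $\epsilon>0$ and every admissible $d\times d$ matrix $Q$,
\begin{equation}\label{eq:ineq}
 |\omega(Q)|\le c_\epsilon\,\omega(Q^*Q)^{1/2}+\epsilon^{-1}\tau(Q^*Q)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
First let $r$ be bounded away from zero. Since $\lambda_1(D^\star)\le1+o_P(1)$, the
matrix $Q_0=\epsilon(1+\epsilon-D^\star)^{-1}$ is admissible. It satisfies
$0\preceq Q_0\preceq(1+o_P(1))I$ and $I-Q_0=\epsilon^{-1}(I-D^\star)Q_0$. Lemma
\ref{lem:ibp}, applied to $Q_0Q$, gives
\[
 \omega(Q)=\omega(Q_0Q)+\epsilon^{-1}\tau(Q_0Q).
\]
Now apply Cauchy--Schwarz, using $\omega(Q_0^2)\le\omega(Q_0)=c_\epsilon^2$ and
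$\tau(Q_0^2)\le1$.

For a general channel, fix $u\in(0,1)$ and modify the model as follows. Independently
for each $i$, with probability $u$, replace $(X\beta)_i$ by a fresh copy of $\bar Z$
before applying $q$. The new model satisfies (A4). The law of $\bar Y$ is unchanged,
and $r$ becomes $(1-u)r+u\ge u$. So \eqref{eq:ineq} holds in the new model.

Let $u\to0$, with $\epsilon$ and $Q\in\mathcal A$ fixed. The functional $\tau$ is
unchanged. The values $\omega(Q)$ and $\omega(Q^*Q)$ are polynomials in $u$, by Lemma
\ref{lem:words}. The constant $c_\epsilon$ is continuous at $u=0$, by \eqref{eq:ceps}
and the implicit function theorem at the stable solution of \eqref{eq:s}. Hence
\eqref{eq:ineq} holds in the original model for $Q\in\mathcal A$. It extends to
admissible $Q$ by approximation in norm.
\end{proof}

\subsection{Proof of part 2}

For $c,\zeta>0$, define the admissible matrices
\[
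 P=(I-M^*M/c)_+,\qquad C=NP^2N^*,\qquad Q=C(C+\zeta I)^{-1}.
\]
We have $\|v-Pv\|\le\|M^*Mv\|/c\to0$. Also
$\|(I-Q)NP\|^2=\|(I-Q)C(I-Q)\|\le\zeta$. Therefore
\begin{equation}\label{eq:last}
 |\ip{Nv}b|\le\|Nv\|\,\|Qb\|+\sqrt\zeta+o_P(1),\qquad\|Qb\|^2\to\omega(Q^2).
\end{equation}
By the assumption on atoms, $\tau(Q^2)\le\tau(C)/\zeta\to0$ as $c\to0$. Since
$0\preceq Q\preceq I$, Lemma \ref{lem:ineq} gives
\[
 \omega(Q^2)\le\omega(Q)\le c_\epsilon\,\omega(Q^2)^{1/2}+\epsilon^{-1}\tau(Q^2)^{1/2}.
\]
Thus $\limsup_{c\to0}\omega(Q^2)^{1/2}\le c_\epsilon$. In \eqref{eq:last}, let $c\to0$
and then $\zeta,\epsilon\to0$. By \eqref{eq:climit}, this proves part 2.\qed

\section{Proof of Corollary \ref{cor:gauss}}\label{app:gauss}

We use two standard facts on the sample covariance matrix $K$. First, (A2) holds, with
$x_->0$ if $\delta>1$ \cite{BS}. Second, for small real $z$,
\begin{equation}\label{eq:MP}
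 (I-zK)^{-1}\simeq\big(I-z(1+m_z)\Sigma\big)^{-1},\qquad
 m_z=\frac1\delta\int\frac{zx}{1-zx}\,d\mu .
\end{equation}
Here $\simeq$ means that the difference has vanishing quadratic forms on bounded
deterministic vectors, and vanishing normalized traces against bounded deterministic
matrices \cite{BMP,KY}. This gives (A3), with $\bar x=\E\bar\Sigma_*$. If
$\bar\Sigma_*\overset d=\bar\Sigma$, it gives $\rho=\mu$.

\paragraph{Translating the formulas.}
For large $\lambda$, put $a=a(\lambda)$, $\gamma=\lambda/a$ and $z=\theta/\lambda$.
Then $m_z=\theta G=m(a)$ and $1+m=aG$. So \eqref{eq:MP} says that
$R\simeq a^{-1}(\gamma-m\Sigma)^{-1}$. Expanding in $z$ gives
\[
 I_0=\frac1a\E\frac1{\gamma-m\bar\Sigma_*},\qquad
 I_1=G\,\E\frac{\bar\Sigma_*}{\gamma-m\bar\Sigma_*},\qquad
 I_2=G\,\E\frac{\bar\Sigma_*(\gamma+\bar\Sigma_*)}{\gamma-m\bar\Sigma_*},
\]
and the same formulas with $(\mu,\bar\Sigma)$ in place of $(\rho,\bar\Sigma_*)$. Thus
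$\E L(\bar\Lambda)=0$ is the equation in \eqref{eq:gamma}, and $\lambda=\psi(a)$.
Moreover,
\begin{equation}\label{eq:jlG}
 j=\frac{\E[(|\bar Z|^2-1)\cF_a]}{1+m},\qquad
 \ell=\frac{1+m}{\E\bar\Sigma_*}\,\E\frac{\bar\Sigma_*^2}{\gamma-m\bar\Sigma_*},\qquad
 j\ell=\Theta(a).
\end{equation}

These identities continue analytically as $\lambda$ decreases, as long as the
inequality in \eqref{eq:gamma} holds. Repeat the proof of \eqref{eq:pos} with
$f(\Sigma)$ in place of $f(K)$. It gives $a(\gamma-mx)\ge\lambda-\lambda_+$ for
$x\in\supp\bar\Sigma$. So the identities hold for all $\lambda>\lambda_+$. Hence
$\psi$ is the inverse of $a(\cdot)$ on $(a_+,\infty)$, where
$a_+=\lim_{\lambda\downarrow\lambda_+}a(\lambda)$. In particular $a^\circ\le a_+$.

Suppose that $a^\circ<a_+$. Then $a^{-1}\E(\gamma-m\bar\Sigma)^{-1}$, evaluated at
$a=\psi^{-1}(\lambda)$, continues the transform of $\mu_D$ analytically across
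$\lambda_+$. This is impossible at the top of the support of a positive measure. So
$a^\circ=a_+$ and $\lambda_+=\psi(a^\circ+)$. Theorem \ref{thm:main} now gives the
eigenvalue limits and the uniqueness of the root. The overlap in part 1 is the residue
of the first expression in \eqref{eq:H}.

\paragraph{Behavior at the edge.}
Let $\lambda\downarrow\lambda_+$. Since $a\ge T_+>0$, the quantity $\gamma$ is
bounded. By \eqref{eq:gamma}, $m$ is then bounded above, and so is $G=(1+m)/a$. Also
$1+m=aG$ is bounded away from zero.

If $\lambda_+=0$, then $\gamma\to0$, and \eqref{eq:gamma} forces $m\to-1/\delta$. So
$\delta>1$, $x_->0$ and $\rho(\{0\})=0$. This verifies \eqref{eq:N}. We also have
$\lambda\int R\,d\mu=1+\delta m$, which is bounded and tends to zero if $\lambda_+=0$.
Hence $\mu_D$ has no atom at $\lambda_+$, as stated in Remark \ref{rk:covered}.

Suppose that there is no root, so that $h_+\ge0$. If $\psi'(a^\circ+)=0$, then
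$a'\to\infty$. For nonconstant $\bar T$, the overlap then vanishes by cases 2 and 3 of
Theorem \ref{thm:main}. If $\bar\Sigma_*\overset d=\bar\Sigma$, then \eqref{eq:gamma}
and \eqref{eq:jlG} show that $\ell$ is bounded above and bounded away from zero. In
that case $\limsup\Theta<1$ bounds $j$ above and gives $h_+>0$, so case 2 applies.

\paragraph{Comparison with \cite{ZJVM}.}
Under their edge conditions, $\psi$ is defined on $(T_+,\infty)$ and $a^\circ$ is its
largest critical point, so $\psi'(a^\circ)=0$. Their function $\phi$ is
\begin{equation}\label{eq:phi}
 \phi(a)=\frac a\delta\,\E[\bar Z^2\cF_a]\;\E\frac{\bar\Sigma^2}{\gamma-m\bar\Sigma}.
\end{equation}
Their condition $a^*>a^\circ$ says that $\phi=\psi$ has a root in $(a^\circ,\infty)$.
By \eqref{eq:gamma},
$m\,\E[\bar\Sigma^2/(\gamma-m\bar\Sigma)]=\delta\gamma-\E\bar\Sigma$. Hence
$\phi-\psi=a\sigma^2(\Theta-1)$, and their condition is the existence of our root. If
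it fails, part 2 applies: either $\bar T$ is not constant, or $\Theta\equiv0$.\qed

\section{Three examples}\label{app:ex}

All three examples use real noiseless phase retrieval, $y=|X\beta|$. When $\Sigma$ is
a multiple of the identity, the quantities in Corollary \ref{cor:gauss} reduce to
\begin{equation}\label{eq:iso}
 \psi'\propto1-\delta\,\E\cF_a^2,\qquad\Theta=\delta\,\E[(\bar Z^2-1)\cF_a],\qquad
 \eta^2=\frac{1-\delta\,\E\cF_{a^*}^2}{1+\delta\,\E[(\bar Z^2-1)\cF_{a^*}^2]} .
\end{equation}

\paragraph{A jump at the critical point (Remark \ref{rk:crit}).}
Here $\bar T=\bar Z^2/(\bar Z^2+2)$, $T_+=1$ and $\cF_a=\bar Z^2/((a-1)\bar Z^2+2a)$.
Since $\E\cF_a^2\le3/4$, we have $a^\circ=1$ for $\delta<4/3$. As a function of
$\bar Z^2$, $\cF_a$ has Lipschitz constant $1/(2a)$. So $\Theta(a)\le\delta/a$, and
also $\Theta(1+)=\delta$.

For $\delta<1$, the overlap therefore vanishes. For $1<\delta<4/3$, there is a root
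$a^*\le\delta$. As $\delta\downarrow1$, we have $\cF_{a^*}\to\bar Z^2/2$, and
\eqref{eq:iso} gives $\eta^2\to(1-3/4)/(1+3)=1/16$. By a diagonal argument, the
overlap tends to $0$ or to $1/4$ when $n/d\to1$ slowly enough from below or from
above, respectively.

\paragraph{Failure of monotonicity (Remark \ref{rk:mono}).}
Let $\bar T$ be bounded. Expanding \eqref{eq:gamma} and \eqref{eq:phi} at infinity
gives $\phi(a)=\phi(\infty)+c/a+O(a^{-2})$, where $c$ is a positive multiple of
\[
 \E\bar\Sigma^2\;\E[\bar Z^2\bar T^2]
 +\frac{\delta}{\E\bar\Sigma}
 \Big(\E\bar\Sigma^3-\frac{(\E\bar\Sigma^2)^2}{\E\bar\Sigma}\Big)\,
 \E\bar T\;\E[\bar Z^2\bar T].
\]
The bracket is positive when $\bar\Sigma$ is not constant. Take
$\bar T=1-\epsilon^{-3/2}(1-|\bar Z|/\epsilon)_+$. This is a bounded Lipschitz
function of $\bar Y$ with an atom at its maximum, so it is allowed in \cite{ZJVM}. As
$\epsilon\to0$, we have $\E\bar T\to-\infty$, $\E[\bar Z^2\bar T]\to1$ and
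$\E[\bar Z^2\bar T^2]=O(1)$. So $c<0$ for small $\epsilon$, and $\phi$ is not
decreasing.

\paragraph{Right invariance is not enough (Remark \ref{rk:right}).}
Let $X$ consist of a block $X_0$ of $n/2$ rows with i.i.d.\ $\mathcal N(0,1/d)$
entries, and $n/2$ zero rows. This design is right invariant. Put $\delta_0=\delta/2$.
The entries of $X\beta$ have average variance $1/2$, so the rule of \cite{MKLZ} is
proportional to $\cT(y)=1-1/(2y^2)$. The zero rows do not contribute to $D$, so
\eqref{eq:iso} applies to $X_0$, with $\delta_0$ in place of $\delta$ and
\[
 \cF_a=\frac{2\bar Z^2-1}{2(a-1)\bar Z^2+1},\qquad a>1 .
\]
As $a\downarrow1$, we have $\E\cF_a^2\to9$. Hence $\psi'(a^\circ)=0$ for
$\delta_0>1/2$. By \eqref{eq:iso}, a root $a>a^\circ$ of $\Theta=1$ would satisfy
\[
 \E(\cF_a-\bar Z^2+1)^2<2-1/\delta_0 .
\]
But $\cF_a>0$ when $\bar Z^2>1/2$. So the left side is at least
$\E[(1-\bar Z^2)^2;\,1/2<\bar Z^2<1]$, a positive constant. For $\delta_0$ slightly
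above $1/2$, there is therefore no root, and the overlap vanishes by Corollary
\ref{cor:gauss}. In contrast, $X_0$ has $\Var(\bar r)\Var(\bar U)=2\delta_0>1$. By
Theorem \ref{thm:opt}, the function $1-1/y^2$ achieves a positive overlap.

\end{document}
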